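# Log-concave measures and convolution: Sums that determine their summands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct independent log-concave random sequences, all with identity covariance, such that every finite sum of them determines its summands and is singular to each of its nonzero translates. Hence no finite number of convolutions guarantees an admissible shift. For two identically distributed summands, the sum can have no admissible shift and the difference can determine both terms. In contrast, infinite sums with slowly decreasing geometric weights always admit a ball of shifts.

*AMS subject classifications.* Primary 60B11; secondary 28C20, 52A23.

*Key words.* Log-concave measures, admissible shifts, convolution, measurable linear functionals.

## 1. Introduction

This article concerns sums of independent log-concave random vectors in infinite dimension. A vector $h$ is an *admissible shift* of a random vector $X$ if the laws of $X$ and $X+h$ are not mutually singular. The problem we address reads as follows:

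> *Is there an integer $k$ such that the sum of any $k$ independent log-concave random sequences with identity covariance has a nonzero admissible shift?*

The admissible shifts of a log-concave measure form a convex set [2]. In each direction, such a measure is either Skorohod differentiable or singular to all its translates [8]. If the coordinates of each summand are independent, then three summands give a whole ball of $\ell^2$ as admissible shifts. This follows from the bound in [4] on the Fisher information of a sum of three real variables.

For dependent coordinates, the case $k=1$ was decided only recently. Theorem 4.1 of [6] gives a nondegenerate log-concave measure on a Hilbert space with no nonzero admissible shift, built from a Markov chain indexed by a tree. To our knowledge this is the closest earlier result, and we have not found the case $k\ge2$ treated in the literature. The difficulty is that each additional summand blurs the boundaries through which a shift could be detected.

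We answer the question in the negative for every $k$. More precisely (see Theorem 3.1):

(a) There is a sequence of independent log-concave random sequences with identity covariance, every finite sum of which determines its summands and has no nonzero admissible shift.

(b) There is one such law for which, with $X,X'$ independent copies, $X+X'$ has no nonzero admissible shift and $X-X'$ determines $X$ and $X'$.

(c) Finiteness is essential. Infinite sums with suitable geometric weights always have a ball of $\ell^2$ as admissible shifts.

The construction behind (a) resembles Taflin's counterexamples for bond portfolios [9]. There, a portfolio is corrected by a bump at a distant maturity. The price of the bump is exponentially small, so it is multiplied by an exponentially large factor. The volatility at that maturity is made so small that the correction adds almost no variance. A first-order quantity can thus be steered at a negligible second-order cost.

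Here the bump is a cut-off placed far out in the exponential tail of one summand, and it is repeated exponentially many times. At that location the summand's own noise is switched off, so the other summands can be read and subtracted. The cut-offs affect an observable count at first order, but log-concavity only at second order. As in [6], new coordinates are attached to old ones along a tree.

Two related problems are not settled here. One is the above question for three or more identically distributed summands. The other, recorded in [1] for polynomials, asks whether measurable linear functionals of a log-concave measure are limits of continuous ones. Corollary 3.2 answers it only under a $p$-convexity assumption.

## 2. Mathematical set-up and regular laws

The space $\mathbb R^\infty$ has its product topology, and $|\cdot|$ is the Euclidean or $\ell^2$ norm. A probability measure on $\mathbb R^n$ is *log-concave* if it has a density $e^{-P}$, with $P$ convex, on some affine subspace. A Borel probability measure $\mu$ on $\mathbb R^\infty$ is log-concave if its finite-dimensional marginals are.

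We use the following facts from [5]. Log-concavity is equivalent to
$$\mu(\lambda A+(1-\lambda)B)\ge\mu(A)^\lambda\mu(B)^{1-\lambda}\tag{2.1}$$
for compact $A,B$ and $0<\lambda<1$. It is preserved by products, continuous affine maps and weak limits. Every Borel linear subspace has measure $0$ or $1$.

A law is *isotropic* if its coordinates have mean $0$ and variance $1$ and are uncorrelated. We say that $Y$ *determines* $Z$ if $Z$ is a.s. a Borel function of $Y$. The total variation norm $\|\cdot\|$ is normalized so that mutually singular probability measures are at distance $2$.

We shall use the following criterion. Let $S$ be centered with covariance $cI$, and suppose there is a Borel map $\Psi$ such that
$$\Psi(S+h)=S\quad\text{a.s., for every }h\in\ell^2.\tag{2.2}$$
Then $S$ has no nonzero admissible shift. Indeed, for $h\in\ell^2\setminus\{0\}$, the set $\{s:\Psi(s)=s\}$ carries the law of $S$ and is null for that of $S+h$. For $h\notin\ell^2$, let $h^{(n)}$ be its truncation to $n$ coordinates. The functionals $\langle h^{(n)},\cdot\rangle/|h^{(n)}|^2$ tend in $L^2$ to $0$ at $S$ and to $1$ at $S+h$. An a.s. convergent subsequence separates the two laws.

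An isotropic law on $\mathbb R^n$ is called *regular*, with *modulus* $\kappa>0$, if it has a density $e^{-P}$ on a convex body, where $P$ is continuous and $P(v)-\kappa|v|^2/2$ is convex. A *regular extension* of such a law is a regular law on some $\mathbb R^n\times\mathbb R^r$ having it as first marginal. Products of regular laws are regular. We fix a regular law $\gamma$ on $\mathbb R$ supported in $[-2,2]$, for example a suitably rescaled truncated Gaussian.

Statement (c) and its corollary use one deep result, the dimension-free Poincaré inequality conjectured by Kannan, Lovász and Simonovits (see [3]). There is a universal $K\ge2$ such that
$$\operatorname{Var}f(X)\le K\,E|\nabla f(X)|^2\tag{2.3}$$
for every $n$, every isotropic log-concave $X$ in $\mathbb R^n$ and every $C^1$ function $f$ with bounded gradient. Statements (a) and (b) do not depend on (2.3).

## 3. Main results

**Theorem 3.1.**

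A. *Let $(a_i)_{i\ge1}$ be nonzero real numbers. There are independent isotropic log-concave random elements $X_1,X_2,\dots$ of $\mathbb R^\infty$ with the following property. For each finite nonempty set $J$ there is a Borel map $\Phi_J$ such that, with $S_J=\sum_{i\in J}a_iX_i$,*
$$\Phi_J(S_J+h)=(X_i)_{i\in J}\quad\text{a.s., for every }h\in\ell^2.\tag{3.1}$$
*In particular, $S_J$ determines its summands and has no nonzero admissible shift.*

B. *There are an isotropic log-concave law on $\mathbb R^\infty$ and a Borel map $\Phi$ such that, for independent $X,X'$ with this law and for both signs,*
$$\Phi(X\pm X'+h)=X+X'\quad\text{a.s., for every }h\in\ell^2.\tag{3.2}$$
*In particular, $X+X'$ has no nonzero admissible shift, and $X-X'$ determines $(X,X')$.*

C. *Let $X_1,X_2,\dots$ be any independent isotropic log-concave random elements of $\mathbb R^\infty$. Let $(a_i)\in\ell^2$ have nonzero terms and satisfy*
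$$\Gamma^2:=K^{-2}\sum_{i\ge1}(1-1/K)^{i-1}a_i^{-2}<\infty .$$
*Then $S=\sum_ia_iX_i$ satisfies*
$$\|\operatorname{law}(S+h)-\operatorname{law}(S)\|\le\Gamma|h|,\qquad h\in\ell^2.\tag{3.3}$$

For $0<p\le1$, a set $Q$ is *absolutely $p$-convex* if $sQ+tQ\subset Q$ whenever $|s|^p+|t|^p\le1$.

**Corollary 3.2.** *Let $\mu$ be log-concave on $\mathbb R^\infty$, and let $Q$ be a compact absolutely $p$-convex set with $\mu(Q)>0$. Let $f$ be linear on the span of $Q$ and continuous on $Q$. Then $f$ is an $L^2(\mu)$-limit of continuous affine functionals.*

**Remark 3.3.**

1. Take $a_i=\theta^i$ with $1-1/K<\theta^2<1$. Then A and C apply to the same series. No partial sum has a nonzero admissible shift, while the full sum admits every $h$ with $|h|<2/\Gamma$.

2. The recovery in A is necessarily nonlinear. For $k$ summands with $a_i=1$, the best linear estimate of a coordinate of $X_1$ from the sum has error variance $1-1/k$.

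3. With equal weights, two summands in A cannot have the same law. Exchanging them would preserve the joint law and the sum, so they would be a.s. equal. For the same reason, $X+X'$ never determines $X$ in B.

4. Each coordinate is bounded in the examples of A and B, uniformly over the summands. A diagonal rescaling therefore turns them into compactly supported measures on $\ell^2$.

5. For $p=1$, Corollary 3.2 follows from the Hahn–Banach theorem and the integrability of seminorms. That argument needs convexity and does not apply for $p<1$.

## 4. Proofs

We first show how to attach new coordinates without changing the law of the old ones.

**Lemma 4.1.** *Let $V$ have a regular law with modulus $\kappa$, and let $x$ be one of its coordinates, with $|x|\le R$. Let $\mathcal C\subset[-R,R]\times\mathbb R^r$ be compact and convex, and let $P_1$ be a strongly convex function on $\mathbb R^r$. Assume that $P_1$ and the sections $\mathcal C_t$ are invariant under a change of sign of any coordinate. Assume also that $A(t)=\int_{\mathcal C_t}e^{-P_1}$ is positive and $C^2$, with*
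$$N\,(-\log A)''\le\kappa/2\quad\text{on }[-R,R].\tag{4.1}$$
*Given $V$, let $u_1,\dots,u_N$ be independent with density $e^{-P_1}1_{\mathcal C_x}/A(x)$. After each new coordinate is divided by its standard deviation, the law of $(V,u_1,\dots,u_N)$ is a regular extension of the law of $V$.*

*Proof.* The joint support is a convex body. On it, minus the logarithm of the density equals
$$P(v)+N\log A(x)+\sum_jP_1(u_j).$$
By (4.1), $P(v)+N\log A(x)-\kappa|v|^2/4$ is convex, so the displayed function is strongly convex. The sign symmetries show that each new coordinate is centered and uncorrelated with all other coordinates. Rescaling gives isotropy and preserves the other properties. ∎

The next lemma is the main step.

**Lemma 4.2.** *Let $a_1,\dots,a_k$ be nonzero, let $\rho_1,\dots,\rho_k$ be regular laws on $\mathbb R^n$, and let $\eta,H>0$. There are regular extensions $\rho_i'$ on a common space $\mathbb R^n\times\mathbb R^r$ and a Lipschitz map $D:\mathbb R^r\to(\mathbb R^n)^k$ such that, for independent $(V_i,U_i)\sim\rho_i'$,*
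$$E\Big|D\Big(\sum_ia_iU_i+h\Big)-(V_1,\dots,V_k)\Big|^2\le\eta\qquad\text{whenever }|h|\le H.\tag{4.2}$$

*Proof.* We use induction on $k$. It is enough to estimate one coordinate $x$ of one summand. Indeed, an extension does not change the laws of the existing coordinates. We can therefore perform $kn$ such constructions in succession, each estimator using its own block of new coordinates.

Give the chosen summand the index $1$. Dividing the sum by $a_1$ only changes $H$, so we assume $a_1=1$. Let $|x|\le R$, and let $\kappa$ be a modulus of $\rho_1$. Put
$$B=2\sum_{i\ge2}|a_i|,\qquad M=4B+2H+1.$$
Below, $C$ denotes constants depending only on $B$ and $H$. We introduce two parameters: first a small $\alpha\in(0,1/10)$, then a large $L$.

*Step 1: the other summands.* Apply the induction hypothesis to $k-1$ copies of $\gamma$, with coefficients $a_2,\dots,a_k$. We obtain an integer $m$ and independent regular vectors $(Y_i,W_i)$ in $\mathbb R\times\mathbb R^m$, $2\le i\le k$, with $Y_i\sim\gamma$. Put
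$$Y_*=\sum_{i\ge2}a_iY_i,\qquad W_*=\sum_{i\ge2}a_iW_i.$$
Taking the accuracy high enough, truncating and using Markov's inequality, we get a Lipschitz function $d:\mathbb R^m\to[-B,B]$ such that
$$\Pr(G)\ge1-\alpha,\qquad G=\{|d(W_*)-Y_*|\le\alpha\}.\tag{4.3}$$
Let $\Lambda$ be its Lipschitz constant. For $k=1$, take $m=0$ and $Y_*=d=0$. The objects $m,d,\Lambda$ do not depend on $L$.

*Step 2: the first summand.* Put
$$\varepsilon=\alpha/R,\qquad b=L-\sqrt L,\qquad I=[b-M,b+M].$$
We shall apply Lemma 4.1 with $u=(y,w)\in\mathbb R\times\mathbb R^m$ and
$$P_1(y,w)=|y|+\frac{y^2+|w|^2}{L^2},$$
$$\mathcal C_t=\Big\{|y|\le b+\varepsilon t,\ \ |w_l|\le1-\frac{|y|}L\ \text{ for }1\le l\le m\Big\}.$$
The corresponding set $\mathcal C$ is convex. Integrating out $w$ shows that, given $x=t$, the variable $y$ has density $g/A(t)$ on $[-b-\varepsilon t,b+\varepsilon t]$, where
$$g(y)=e^{-|y|-y^2/L^2}\Big(\frac{\chi(1-|y|/L)}{\chi(1)}\Big)^m,\qquad\chi(s)=\int_0^se^{-z^2/L^2}dz,$$
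$$A(t)=2\int_0^{b+\varepsilon t}g .$$
We have dropped a constant factor from $A$, which does not affect (4.1). The conditional law of $w$ given $(x,y)$ does not depend on $x$.

We have $g(y)\le e^{-|y|}$, and $g(y)\to e^{-|y|}$ as $L\to\infty$. Hence $A(t)\to2$ uniformly, and $p:=g(b)\to0$. By dominated convergence, the standard deviation $\sigma$ of $y$ tends to $\sqrt2$, and the common standard deviation $\sigma'$ of the $w_l$ tends to $1/\sqrt3$.

Since $\chi'(s)/\chi(s)\le1/s$, on $I$ we have
$$0\le-g'/g\le1+\frac2L+\frac m{\sqrt L-M}.$$
Also, $y\in I$ implies $|w|\le\sqrt m(\sqrt L+M)/L$. Thus, for $L$ large,
$$|A-2|\le\alpha,\qquad1\le\sigma\le2,\qquad|g'|\le2g\ \text{ on }I,\tag{4.4}$$
$$\Lambda|w/\sigma'|\le\alpha/2\quad\text{whenever }y\in I.\tag{4.5}$$

Now $A'(t)=2\varepsilon g(b+\varepsilon t)$, $A''(t)=2\varepsilon^2g'(b+\varepsilon t)$ and $|\varepsilon t|\le\alpha$. So (4.4) gives $(-\log A)''\le4\varepsilon^2p$ for $L$ large. Define
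$$N=\Big\lfloor\frac\kappa{8\varepsilon^2p}\Big\rfloor .$$
Then (4.1) holds. Moreover,
$$N\to\infty\ \text{ as }L\to\infty,\qquad N\varepsilon^2p\ge\kappa/10\ \text{ for }L\text{ large}.\tag{4.6}$$

Extend $\rho_1$ by the $N$ vectors $(y_j/\sigma,w_j/\sigma')$ of Lemma 4.1. For $i\ge2$, extend $\rho_i$ by $N$ independent copies of $(Y_i,W_i)$, independent of the old coordinates. All these extensions are regular.

*Step 3: the estimator.* Omitting the index $j$, each of the $N$ parts of the weighted sum has the form
$$(\bar Y,\bar W)=(y/\sigma+Y_*,\ w/\sigma'+W_*).$$
Let $\varphi:\mathbb R\to[0,1]$ be $1/\alpha$-Lipschitz, equal to $1$ on $[-4\alpha,4\alpha]$ and to $0$ outside $[-5\alpha,5\alpha]$. Set
$$\hat y=\sigma(\bar Y-d(\bar W)),\qquad F=\varphi(\hat y-b).$$
We always have $|\hat y-y|\le4B$, so $F=0$ unless $y\in I$. By (4.3) and (4.5),
$$|\hat y-y|\le3\alpha\quad\text{on }G\cap\{y\in I\}.$$

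The event $G$ is independent of $(x,y,w)$. The function $f(y)=E[F\mid x,y]$ does not depend on $x$, and it satisfies:

- $f=0$ outside $I$;
- $1-\alpha\le f\le1$ when $|y-b|\le\alpha$;
- $f\le\alpha$ when $|y-b|>8\alpha$.

By (4.4), $e^{-2|y-b|}p\le g(y)\le e^{2|y-b|}p$ on $I$. Consequently
$$\int fg\le C\alpha p,\qquad\Pr(y\in I\mid x)\le Cp.\tag{4.7}$$

Let
$$e(t)=E[F\mid x=t]=\frac1{A(t)}\int_0^{b+\varepsilon t}fg .$$
Then
$$e(t)-e(0)=\frac1{A(t)}\int_b^{b+\varepsilon t}fg+\Big(\frac1{A(t)}-\frac1{A(0)}\Big)\int_0^bfg .$$
In the first term, $f=1+O(\alpha)$, $g=p(1+O(\alpha))$ and $A=2+O(\alpha)$. In the second, $|A(t)-A(0)|\le C\varepsilon Rp$. With (4.7), this gives
$$|e(t)-e(0)-\varepsilon pt/2|\le C\alpha R\,\varepsilon p.\tag{4.8}$$

Define the Lipschitz estimator
$$D=\frac2{N\varepsilon p}\sum_{j=1}^N(F_j-e(0)).$$
Given $x$, the $F_j$ are independent, and $E[F_j^2\mid x]\le e(x)\le C\alpha p$. By (4.6) and (4.8),
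$$E(D-x)^2\le C\alpha^2R^2+\frac{C\alpha}{N\varepsilon^2p}\le C\alpha^2R^2+\frac{C\alpha}\kappa.\tag{4.9}$$
The last bound does not involve $m$, $\Lambda$ or $L$. We fix $\alpha$ so that it is at most $\eta/4$.

*Step 4: shifts.* Let $h=(h_1,\dots,h_N)$ with $|h|\le H$. Write $\hat y_j^h$, $F_j^h$ and $D^h$ for the quantities computed from the shifted sum. Then
$$|\hat y_j^h-y_j|\le4B+2H,\qquad|\hat y_j^h-\hat y_j|\le2(1+\Lambda)|h_j|.$$
Hence
$$|F_j^h-F_j|\le\frac{2(1+\Lambda)}\alpha\,|h_j|\,1_{\{y_j\in I\}}.$$
By conditional independence, (4.7) and $\sum_j|h_j|\le H\sqrt N$,
$$E(D^h-D)^2\le\frac{C(1+\Lambda)^2}{\alpha^2}\cdot\frac{p+Np^2}{(N\varepsilon p)^2}.$$
The last fraction equals $(N\cdot N\varepsilon^2p)^{-1}+(N\varepsilon^2)^{-1}$. By (4.6), it tends to $0$ as $L\to\infty$. For $L$ large, therefore, $E(D^h-D)^2\le\eta/4$ uniformly in $h$. Together with (4.9), this gives $E(D^h-x)^2\le\eta$. ∎

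For identically distributed summands we use a different block. It exploits the logarithmic divergence of the Fisher information of a density that vanishes linearly at an endpoint.

**Lemma 4.3.** *Let $\rho$ be a regular law on $\mathbb R^n$, and let $\eta>0$. There are a regular extension $\rho'$ and a continuous map $D$ such that, for independent $(V,U),(V',U')\sim\rho'$ and for both signs,*
$$E|D(U\pm U'+h)-(V+V')|^2\le\eta\qquad\text{whenever }|h|\le1 .$$

*Proof.* As before, it is enough to treat one coordinate $x$, with $|x|\le R$. Constants may now depend on $R$ and on the modulus $\kappa$, but not on the small parameter $\varepsilon$. Put $\ell=\log(1/\varepsilon)$.

Apply Lemma 4.1 with $P_1(w)=w^2$ and $\mathcal C_t=[-1-\varepsilon t,1+\varepsilon t]$. Here $|(\log A)''|\le C\varepsilon^2$, so we can take $N=\lfloor c/\varepsilon^2\rfloor$ with a fixed $c>0$. Let $\sigma\le2$ be the standard deviation of the $w_j$. After multiplication by $\sigma$, the observed coordinates are
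$$z_j=w_j\pm w_j'+s_j,\qquad\sum_js_j^2\le4 .$$
Given $(x,x')$, their law does not depend on the sign.

Let $\pi_u$ be the probability density proportional to $e^{-w^2}$ on $[-1-u,1+u]$. For $|u|,|u'|\le R\varepsilon$, put $q=\pi_u*\pi_{u'}$. Both factors have bounded variation. Hence $q$ is even and uniformly Lipschitz, and $q''$ is a measure of uniformly bounded total variation. Since $q$ vanishes at $2+u+u'$,
$$q(2-\tau)\le C(|\tau|+\varepsilon)\quad\text{for all }\tau.\tag{4.10}$$

Define
$$\psi(\tau)=(\tau^2+\varepsilon^2)^{-1/2},\qquad T(z)=\psi(2-z)+\psi(2+z),$$
$$e(u,u',s)=\int T(z+s)q(z)\,dz .$$
As a function of $s$, $e$ is even, and its second derivative is at most $\|T\|_\infty\|q''\|\le C/\varepsilon$ in absolute value. Using also (4.10), we obtain for $|s|\le2$
$$e(u,u',0)\le C,\qquad|e(u,u',s)-e(u,u',0)|\le Cs^2/\varepsilon,\tag{4.11}$$
$$\int T(z+s)^2q(z)\,dz\le C(\ell+|s|/\varepsilon).\tag{4.12}$$

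Write $e(u,u',0)=2\int\pi_u\vartheta$, where
$$\vartheta(w)=\int\psi(2-w-w')\pi_{u'}(w')\,dw'.$$
Differentiating the endpoints and the normalization gives
$$\partial_ue(u,u',0)=2\pi_u(1+u)\big[\vartheta(1+u)+\vartheta(-1-u)-e(u,u',0)\big].$$
The last two terms in the bracket are bounded. In $\vartheta(1+u)$, the argument $\tau$ of $\psi$ ranges over $[-u-u',\,2-u+u']$, and the density there is $\pi_0(1)+O(|\tau|+\varepsilon)$. Hence $\vartheta(1+u)=\pi_0(1)\ell+O(1)$.

Therefore $\partial_ue=\beta\ell+O(1)$, where $\beta=2\pi_0(1)^2$. By symmetry the same holds for $\partial_{u'}e$, so
$$e(\varepsilon x,\varepsilon x',0)-e(0,0,0)=\beta\varepsilon\ell(x+x')+O(\varepsilon).\tag{4.13}$$

Set
$$D=\frac1{\beta N\varepsilon\ell}\sum_j\big(T(z_j)-e(0,0,0)\big).$$
By (4.11) and (4.13), its conditional bias as an estimator of $x+x'$ is $O(1/\ell)$. By (4.12), its conditional variance is at most
$$\frac{C(N\ell+\sqrt N/\varepsilon)}{(N\varepsilon\ell)^2}=O(1/\ell).$$
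Taking $\varepsilon$ small proves the lemma. ∎

*Proof of Theorem 3.1.* To prove A, let $J_1,J_2,\dots$ list the finite nonempty sets of indices, each infinitely often. Start by giving the first coordinate of every summand the law $\gamma$.

At stage $s$, all summands have regular laws on a common space $\mathbb R^{n_s}$. Apply Lemma 4.2 to those with index in $J_s$, with $H=1$ and $\eta=2^{-s}$. This adds a block of $r_s\ge1$ coordinates and gives an estimator $D_s$. Extend every other summand by the product law $\gamma^{\otimes r_s}$.

For each $i$, the resulting laws are consistent, isotropic and log-concave. They define an isotropic log-concave law on $\mathbb R^\infty$. Let the $X_i$ be independent with these laws.

Fix $J$. Define $\Phi_J$ as the coordinatewise limit of $D_s$, applied to block $s$, along the stages with $J_s=J$. Set a coordinate equal to $0$ where its limit does not exist. If $h\in\ell^2$, its restriction to block $s$ has norm at most $1$ for all large $s$. The errors in (4.2) are summable, so the limit at $S_J+h$ is a.s. $(X_i)_{i\in J}$. This is (3.1). The map $\Psi=\sum_{i\in J}a_i(\Phi_J)_i$ satisfies (2.2), which proves A.

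To prove B, iterate Lemma 4.3 in the same way, with $\eta=2^{-s}$. This gives (3.2). With the plus sign, (3.2) is (2.2) for $X+X'$. With the minus sign and $h=0$, it shows that $X-X'$ determines $X+X'$, and hence both terms.

To prove C, we work with the first $n$ coordinates and use the Stein kernels of [7]. For $v\in\mathbb R^n$, inequality (2.3) shows that
$$\nabla f\longmapsto E[\langle X_i,v\rangle f(X_i)]$$
is a linear functional of norm at most $\sqrt K|v|$ on the subspace of gradients in $L^2$. By the Riesz theorem, there is a matrix field $\tau_i$ such that
$$E[\langle X_i,v\rangle f(X_i)]=E\langle\tau_i(X_i)v,\nabla f(X_i)\rangle,\qquad E|\tau_i(X_i)v|^2\le K|v|^2.\tag{4.14}$$
Taking $f$ linear gives $E\tau_i(X_i)v=v$.

Define
$$r_0=h,\qquad r_i=r_{i-1}-K^{-1}\tau_i(X_i)r_{i-1}.$$
Since $r_{i-1}$ is independent of $X_i$,
$$E|r_i|^2\le(1-1/K)\,E|r_{i-1}|^2 .$$
Hence $h=K^{-1}\sum_i\tau_i(X_i)r_{i-1}$ in $L^2$.

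Let $F\in C_b^1(\mathbb R^n)$. For each $i$, apply (4.14) conditionally on all the other summands, and then sum over $i$. This yields
$$E\,\partial_hF(S)=E[F(S)\xi],\qquad\xi=\sum_i\frac{\langle X_i,r_{i-1}\rangle}{Ka_i}.$$
The terms of $\xi$ are orthogonal, so $E\xi^2\le\Gamma^2|h|^2$. Apply this to $F(\cdot+th)$ and integrate over $0\le t\le1$ to get
$$|EF(S+h)-EF(S)|\le\Gamma|h|\,\|F\|_\infty .$$
The bound does not depend on $n$, and (3.3) follows. ∎

*Proof of Corollary 3.2.* The span of $Q$ is $\bigcup_nnQ$. It has measure $1$ by the zero–one law. After scaling $Q$, we may assume $\mu(Q)\ge2/3$. Let $\|\cdot\|_Q$ be the gauge of $Q$.

We first apply Borell's argument to this gauge. Let $t=2^{1/p}/\lambda$. Since $Q+Q\subset2^{1/p}Q$,
$$\lambda(tQ)^c+(1-\lambda)Q\subset Q^c .$$
By (2.1) and inner regularity, $\mu((tQ)^c)\le2^{-1/\lambda}$. Thus $\|\cdot\|_Q$ has moments of all orders, and $f\in L^2(\mu)$.

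Let $X_i$ be independent with law $\mu$. Choose $\theta>0$ as in Remark 3.3 and put $Y=\sum_i\theta^iX_i$. Almost surely $\sum_i\theta^{ip}\|X_i\|_Q^p<\infty$, so all partial sums lie in one multiple of $Q$. This set is compact and $f$ is continuous on it. Hence
$$f(Y)=\sum_i\theta^if(X_i)\quad\text{a.s.}\tag{4.15}$$

Suppose the conclusion is false. Gram–Schmidt orthonormalization of $1,x_1,x_2,\dots$ in $L^2(\mu)$ gives $1$ and a finite or infinite sequence of centered affine functionals $l_1,l_2,\dots$. We can then write
$$f=c_0+\sum_{n\ge1}c_nl_n+c\,l_0,$$
where $c>0$ and $l_0$ is a unit vector of $L^2(\mu)$ orthogonal to $1,l_1,l_2,\dots$.

The linear map $x\mapsto(f(x),x)$ preserves (2.1). By taking limits of affine images, $(l_n(X_i))_{n\ge0}$ is therefore log-concave, and it is isotropic by construction. Put
$$Z_n=\sum_i\theta^il_n(X_i).$$
By Theorem 3.1 C, which holds equally in finite dimension, $Z=(Z_n)_{n\ge0}$ has a nonzero admissible shift in the direction of coordinate $0$.

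On the other hand, $(Z_n)_{n\ge1}$ determines $Y$, and hence $f(Y)$. By (4.15),
$$f(Y)=c_0\sum_i\theta^i+\sum_{n\ge1}c_nZ_n+cZ_0 .$$
So $(Z_n)_{n\ge1}$ determines $Z_0$. The law of $Z$ is then carried by a graph over these coordinates, and is singular to every nonzero shift of coordinate $0$. This is a contradiction. ∎
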